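# Stochastic domination orders return probabilities only on amenable networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous and Lyons proved that increasing the conductances of a unimodular random network decreases the expected return probability, provided that the two environments have a unimodular monotone coupling. They asked, following Fontes and Mathieu, whether an arbitrary monotone coupling suffices. We prove that it suffices if and only if the network is amenable. On every nonamenable network the comparison fails already for bond percolations, and for positive conductances it fails by an arbitrarily large factor. On nonamenable Cayley graphs, a decay bound $O(t^{-\beta})$ always passes to the larger environment exactly when $\beta<1$. We also answer related questions of Lyons and of Ray and Spinka.

## 1. Introduction

### 1.1 Setting

Let $(G,o)$ be a unimodular random rooted network in the sense of [AL]. We assume that it is infinite, connected and locally finite, with $\mathbf E\deg(o)<\infty$. A random structure on $G$ is *unimodular* if $G$, marked with that structure, satisfies the Mass-Transport Principle. On a Cayley graph with edges labelled by the generators, this means invariance under the group. On a unimodular transitive graph, it means invariance under automorphisms [AL, §3].

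An *environment* is a unimodular random function $w:E(G)\to[0,\infty)$. A *percolation* is an environment with values in $\{0,1\}$. Let $\Delta_w$ be the Laplacian, with quadratic form
$$\mathcal E_w(f)=\sum_{xy\in E(G)}w(xy)\,(f(x)-f(y))^2 .$$
Let $p^w_t=e^{-t\Delta_w}$ be the kernel of the minimal continuous-time walk that crosses each edge $e$ at rate $w(e)$, and put
$$R_w(t)=\mathbf E\,p_t^w(o,o).$$
Write $w_1\preceq w_2$ if the two environments can be coupled on the same rooted network so that $w_1\le w_2$. The coupling need not be unimodular.

Let $\alpha$ be the supremum of $\mathbf E\deg_\omega(o)$ over percolations $\omega$ whose clusters are all finite. The network is *amenable* if $\alpha=\mathbf E\deg(o)$. For Cayley graphs and unimodular transitive graphs this is the usual notion [AL, §8].

### 1.2 Previous results

The comparison theorem of Aldous and Lyons [AL, Theorem 5.1] states that
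$$R_{w_1}(t)\ge R_{w_2}(t)\qquad\text{for all }t>0 \tag{1}$$
whenever there is a *unimodular* coupling with $w_1\le w_2$. It extends results of Benjamini and Schramm for finite networks (see [HH]) and of Fontes and Mathieu [FM] for $\mathbb Z^d$. On amenable networks, $w_1\preceq w_2$ implies that such a coupling exists [AL, Proposition 8.6].

Question 5.2 of [AL], due to Fontes and Mathieu in the case of Cayley graphs, asks whether $w_1\preceq w_2$ always implies (1). The later work is as follows.

- Lyons [L1, L2] extended (1) to fractional tilings, still assuming joint unimodularity. He recorded the question as open and posed a version for finite graphs.
- Mester [M] found stochastically ordered invariant $\{0,1\}$-valued processes with no invariant monotone coupling. His graph is the product of the 3-regular tree and a cycle of length at least 376. This rules out one route to (1) but does not decide it.
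- Ray and Spinka [RS, §5.3] asked whether domination and invariant domination can differ when the smaller process is i.i.d.

To my knowledge, the question of Fontes and Mathieu had not been decided for any nonamenable Cayley graph.

### 1.3 New results

**Theorem 1.** *The following are equivalent.*

1. *$(G,o)$ is amenable.*
2. *Every pair of environments $w_1\preceq w_2$ has a unimodular monotone coupling.*
3. *Every pair of environments $w_1\preceq w_2$ satisfies (1).*
4. *Every pair of percolations $w_1\preceq w_2$ has a unimodular monotone coupling.*
5. *Every pair of percolations $w_1\preceq w_2$ satisfies (1).*

That 1 implies 2–5 is due to [AL]. The four converses are new. The next two theorems measure the failure of (1).

**Theorem 2.**

(a) *Let $(G,o)$ be nonamenable and $K<\infty$. There are environments $w_1\preceq w_2$, with values in a set of three positive numbers, and a time $t$ such that $R_{w_2}(t)>K\,R_{w_1}(t)$.*

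(b) *On a regular tree of degree at least 3, for every large $t$ there are percolations $X\preceq Y$, each a factor of i.i.d., with*
$$R_X(t)\le C\,t^{-2}(\log t)^{15},\qquad R_Y(t)\ge c\,t^{-1}.$$
*The constants $c,C>0$ depend only on the degree.*

**Theorem 3.** *Let $G$ be a nonamenable Cayley graph or a nonamenable unimodular transitive graph, and let $\beta>0$. The implication*
$$R_{w_1}(t)=O(t^{-\beta})\ \Longrightarrow\ R_{w_2}(t)=O(t^{-\beta})$$
*holds for all $w_1\preceq w_2$ if and only if $\beta<1$. For $\beta\ge1$ there are counterexamples with values in $(0,1]$. For $\beta>1$ they can be chosen with $t^\beta R_{w_2}(t)\to\infty$, so that $R_{w_2}(t)/R_{w_1}(t)\to\infty$.*

The positive part of Theorem 3 follows from the known monotonicity of resolvents. The negative part is new.

A finite graph $H'$ *dominates* a finite graph $H$ if uniform roots $x'$ and $x$ can be coupled so that $(H,x)$ embeds in $(H',x')$. Lyons asked whether the average return probability $R_{H'}(t)$, with unit rates, is then at most $R_H(t)$. See [L1, §4], where the case of transitive $H$ is singled out, and [L2, Question 2.4].

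**Theorem 4.** *For every $K$ there are finite connected simple graphs $H,H'$ and a time $t$ such that $H$ is transitive, $H'$ dominates $H$, and $R_{H'}(t)>K\,R_H(t)$.*

For an invariant $\{0,1\}$-valued process $Y$ on the vertices, let $p(Y)$ be the supremum of the densities of the i.i.d. processes that $Y$ dominates. Define $p_{\rm inv}(Y)$ in the same way using invariant couplings. Ray and Spinka asked whether these can differ.

**Theorem 5.** *On every nonamenable Cayley graph or unimodular transitive graph, and for every $K$, there is a finite-range factor of i.i.d. $Y$ with $p(Y)>K\,p_{\rm inv}(Y)$.*

**The idea.** We cut a nonamenable tree into large cells, called cores and satellites. In the smaller environment, satellites attach to cores independently, so the clumps they form are small. In the larger environment they concentrate on a few cores and form traps. The two laws are nevertheless ordered, because distinct vertices of a rooted tree have disjoint sets of children. This last device is a form of Lalley's fixed-end trick, used in [M].

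## 2. Tools

For a graph $H$, let $\iota(H)=\inf|\partial S|/|S|$, where $S$ ranges over nonempty finite vertex sets and $\partial S$ is the edge boundary. Besides the two results of [AL] quoted above, we use the following.

**(T) The trace** [AL, §5]. The bounded equivariant operators on a unimodular network form a von Neumann algebra with trace $\operatorname{Tr}A=\mathbf E\,A(o,o)$. If $A\le A'$ are self-adjoint, then $\operatorname{Tr}e^{-A}\ge\operatorname{Tr}e^{-A'}$.

**(F) Nonamenable subgraphs** [AL, Theorem 8.13(i),(v)], extending [BLS]. If a percolation $\omega$ has $\mathbf E\deg_\omega(o)>\alpha$, then $\omega$ has a unimodular subgraph that, with positive probability, is nonempty and has $\iota>0$. If simple random walk on $G$ has spectral radius less than 1 almost surely, then $G$ has a unimodular subforest that is almost surely nonempty with $\iota>0$.

In the next two lemmas, $\Delta_w$ is bounded. Put $\sigma_w(\lambda)=\operatorname{Tr}\mathbf 1_{[0,\lambda)}(\Delta_w)$.

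**Lemma 6.** *Let $B$ be a set of vertices, jointly unimodular with $w$. If $\mathcal E_w(f)\ge\lambda\|f\|^2$ for all $f\in\ell^2$ vanishing on $B$, then $\sigma_w(\lambda)\le\mathbf P(o\in B)$.*

*Proof.* Let $\Pi=\mathbf 1_{[0,\lambda)}(\Delta_w)$. A nonzero $f$ in the range of $\Pi$ has $\mathcal E_w(f)<\lambda\|f\|^2$, so $\mathbf 1_Bf\ne0$. The polar decomposition of $\mathbf 1_B\Pi$ therefore gives an equivariant partial isometry $V$ with $V^*V=\Pi$ and $VV^*\le\mathbf 1_B$. Take traces. ∎

**Lemma 7.** *For every nonempty finite set $S$ of vertices,*
$$\sum_{x\in S}p^w_t(x,x)\ge\exp\Big(-\frac t{|S|}\sum_{e\in\partial S}w(e)\Big).$$

*Proof.* The left side is the trace of the compression of $e^{-t\Delta_w}$ to $\ell^2(S)$. It is therefore at least $\langle e^{-t\Delta_w}\varphi,\varphi\rangle$, where $\varphi=|S|^{-1/2}\mathbf 1_S$. By Jensen's inequality this is at least $e^{-t\mathcal E_w(\varphi)}$. ∎

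## 3. The construction on a tree

In this section, $(T,o)$ is a unimodular random tree with degrees at most $D$ and $\iota(T)\ge h>0$. The positive constants $c,C,k_0$ depend only on $D$ and $h$.

**Lemma 8.** *For every integer $N\ge2$, there is a factor-of-i.i.d. partition of $T$ into subtrees, called cells, each with between $N$ and $DN$ vertices and diameter at most $L:=C\log N$.*

*Proof.* A ball of radius $r$ has at least $(1+h)^r$ vertices. Take the least $r$ with $(1+h)^r\ge N$. Using i.i.d. labels, greedily select a maximal set of centres at pairwise distances greater than $2r$. Assign each vertex to its nearest centre, breaking ties by the labels of the centres. Each resulting class is connected, contains a ball of radius $r$, and has diameter at most $4r$.

A subtree with more than $DN$ vertices has an edge whose removal leaves at least $N$ vertices on each side. Otherwise, orient each edge away from a side with fewer than $N$ vertices. A sink of this orientation shows that there are at most $1+D(N-1)$ vertices. Split each class repeatedly at such edges, using the labels to make choices. ∎

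**Proposition 9.** *Let $N$ be an integer, let $k_0\le k\le N$, and let $M\ge1$. There are environments $X\preceq Y$ on $T$, each a factor of i.i.d. with values in $\{0,1,M\}$, such that*
$$R_Y(Nk)\ge \frac c{Nk}, \tag{2}$$
$$\sigma_X\Big(\frac{c}{NJ^2(1+L/M)}\Big)\le \frac CN\Big(\frac kN+2^{-J}\Big)\quad\text{for all integers }J\ge1, \tag{3}$$
$$\sigma_X\Big(\frac{M}{DNL}\Big)\le\frac1N. \tag{4}$$

The proof occupies the rest of this section. All probability estimates are conditional on $T$ and its partition into cells.

### 3.1 The two environments

Contracting the cells gives a tree $Q$ with degrees between $hN$ and $D^2N$. We identify the edges of $Q$ with the edges of $T$ that join distinct cells.

Declare each cell a *core* or a *satellite*, independently with probability $1/2$ each. A cell is *regular* if it has at least $hN/4$ neighbours of each type. By Hoeffding's inequality, a given cell is irregular with probability at most $2e^{-hN/8}$. We take $k_0$ large enough that $hN/4\ge3$.

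In both environments, edges inside cells have conductance $M$. An edge between cells has conductance 1 if it is opened by the rules below, and conductance 0 otherwise.

**In both environments,** each regular core independently picks three distinct core neighbours uniformly and opens the edges to them.

For a regular satellite with $d$ core neighbours, define
$$\delta=\mathbf E\,\frac1{1+\operatorname{Bin}(d-1,1/k)}=\frac kd\Big(1-\big(1-\tfrac1k\big)^d\Big),\qquad u=\frac{1-\delta}{d-\delta}.$$
Direct calculation, with Jensen's inequality for the lower bound on $\delta$, gives
$$u\le\frac1d,\qquad \frac{(1-u)(1-\delta)}{d-1}=u,\qquad 1-du=(1-u)\delta,\qquad \frac k{k+d}\le\delta\le\frac kd. \tag{5}$$

**In $X$,** each regular satellite independently picks at most one core neighbour and opens the edge to it. Each core neighbour is picked with probability $u$.

**In $Y$,** each core is independently *active* with probability $1/k$. Each regular satellite is independently a *hub* with probability $u$, and independently ranks its core neighbours in uniformly random order. A hub opens all its edges to cores. A regular satellite that is not a hub opens the edge to its first active core neighbour, if it has one.

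Both environments are factors of i.i.d., and hence unimodular.

### 3.2 A monotone coupling

Condition on the types and on the picks of the cores. Root $Q$ at any cell. For each regular satellite $p$, let $\pi(p)$ be its parent if it has a parent that is a core. Otherwise let $\pi(p)$ be any fixed core neighbour. Let $\mathcal C(p)$ be the set of the other $d-1$ core neighbours. These are all children of $p$, so the sets $\mathcal C(p)$ are pairwise disjoint.

Sample the variables that define $Y$, and let each regular satellite $p$ pick as follows.

- If $p$ is a hub, it picks $\pi(p)$.
- Otherwise, consider the first element, in the ranking of $p$, of the set consisting of $\pi(p)$ and the active members of $\mathcal C(p)$. If this element lies in $\mathcal C(p)$, then $p$ picks it. If it is $\pi(p)$, then $p$ picks nothing.

Every picked edge is open in $Y$. The pick of $p$ depends only on its hub status, its ranking, and the activity of the cores in $\mathcal C(p)$. The picks are therefore independent.

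The core $\pi(p)$ is picked with probability $u$. In the second case above, $\pi(p)$ comes first with probability $\delta$. By symmetry and (5), each member of $\mathcal C(p)$ is thus picked with probability $(1-u)(1-\delta)/(d-1)=u$. So the picks have exactly the law that defines $X$. Hence $X\preceq Y$.

### 3.3 Proof of (3) and (4)

Given the types, the cells make their picks in $X$ independently. Each picks a given neighbour with probability at most $12/(hN)$. Put $m=12D^2/h$, and let $n(a)$ be the number of cells that pick $a$. A union bound gives
$$\mathbf P(n(a)\ge J)\le m^J/J!\le e^{2m}2^{-J}.$$

Call a cell $a$ *bad* if at least one of the following holds, and *good* otherwise:

- $a$ is irregular;
- $a$ is a regular satellite that picks nothing;
- $n(a)>J$, or $n(b)>J$ for some cell $b$ joined to $a$ by an $X$-open edge.

By (5), the second event has probability at most $4k/(hN)$. Given the types, the event that $ab$ is open is independent of the event that at least $J$ cells other than $a$ pick $b$. So the third event has probability at most $(1+2m)m^J/J!$. Therefore
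$$\mathbf P(a\text{ is bad})\le C\,(k/N+2^{-J}).$$

Choose an independent uniform vertex $v_a$ in each cell, and let $B=\{v_a:a\text{ is bad}\}$. Then $\mathbf P(o\in B)$ is at most the right side of (3).

Let $f\in\ell^2(T)$ vanish on $B$. We may assume that $f$ is real. Put $g(a)=f(v_a)$, so $g$ vanishes on bad cells. Let $\mathcal E_a$ be the sum of $(f(x)-f(y))^2$ over the edges inside $a$, so that $\sum_a\mathcal E_a\le\mathcal E_X(f)/M$. For $x\in a$, Cauchy–Schwarz gives $(f(x)-g(a))^2\le L\mathcal E_a$. Hence
$$\|f\|^2\le2DN\Big(\sum_ag(a)^2+\frac LM\,\mathcal E_X(f)\Big). \tag{6}$$

Let $\mathcal D$ be the sum of $(g(a)-g(b))^2$ over the $X$-open edges $ab$ of $Q$. If $xy$ is the corresponding edge of $T$, then
$$(g(a)-g(b))^2\le3\big(L\mathcal E_a+L\mathcal E_b+(f(x)-f(y))^2\big).$$
Only edges with a good endpoint contribute to $\mathcal D$. Both endpoints of such an edge meet at most $J+3$ open edges of $Q$. Thus
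$$\mathcal D\le3\big(1+(J+3)L/M\big)\,\mathcal E_X(f). \tag{7}$$

Root $Q$ anywhere. For each open edge from a core $a$ to a core child $b$, use the inequality
$$(g(a)-g(b))^2\ge\tfrac13g(a)^2-\tfrac12g(b)^2.$$
A good core has at least two open edges to core children, and at most one parent. Summing gives
$$\sum_{\text{cores }b}g(b)^2\le6\mathcal D.$$
A good satellite $p$ picks some core $b$, and $g(p)^2\le2(g(p)-g(b))^2+2g(b)^2$. A core with $g(b)\neq0$ is good, so it is picked at most $J$ times. Consequently
$$\sum_ag(a)^2\le(8+12J)\,\mathcal D. \tag{8}$$

Together, (6)–(8) give $\|f\|^2\le CNJ^2(1+L/M)\,\mathcal E_X(f)$. Lemma 6 now proves (3).

For (4), let $B$ instead consist of all the vertices $v_a$. Then $\mathbf P(o\in B)\le1/N$, and every $f$ vanishing on $B$ satisfies $\|f\|^2\le DNL\,\mathcal E_X(f)/M$. Apply Lemma 6 again.

### 3.4 Proof of (2)

For an active core $b$, let $S(b)$ be the union of $b$ and the non-hub satellites attached to it in $Y$. These sets are pairwise disjoint. Call a cell $b$ a *trap* if it is an active core, $|S(b)|\ge hkN/(32D^2)$, and at most $4(3+m)$ open edges of $Y$ leave $S(b)$.

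Fix a cell $b$. For large $k_0$, with probability at least $1/4$ the cell $b$ is a core, and $b$ and all its neighbours are regular. Condition on such an assignment of types. Condition also on $b$ being active, which has probability $1/k$.

By (5), each satellite neighbour of $b$ belongs to $S(b)$ with probability
$$(1-u)\delta\ge\frac k{4D^2N}.$$
These events are independent, because distinct neighbours of $b$ have no other common neighbour in the tree $Q$. There are at least $hN/4$ of them, so the expected number that occur is at least $hk/(16D^2)$. By Chebyshev's inequality, for large $k_0$ the size condition holds with probability at least $3/4$.

Every open edge leaving $S(b)$ joins $b$ to another core or to a hub. The expected number of such edges is at most $3+m$. By Markov's inequality, the boundary condition holds with probability at least $3/4$. Altogether,
$$\mathbf P(b\text{ is a trap})\ge\frac1{8k}.$$

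Let $t=Nk$. For a trap $b$, Lemma 7 gives $\sum_{x\in S(b)}p^Y_t(x,x)\ge c$. For every trap $b$, let each $x\in S(b)$ send mass $p_t^Y(x,x)/|b|$ to each vertex of $b$. The root sends at most $p^Y_t(o,o)$. It receives at least $c/(DN)$ when its cell is a trap. The Mass-Transport Principle gives (2), and Proposition 9 is proved. ∎

### 3.5 Percolations

For large $t$, take
$$M=1,\qquad N=\lceil t/(\log t)^5\rceil,\qquad k=t/N,\qquad J=\lceil\log_2N\rceil.$$
Since $R_X(t)\le\sigma_X(\lambda)+e^{-\lambda t}$ for every $\lambda>0$, (3) gives
$$R_X(t)\le Ck/N^2+\exp\big(-ck/(\log N)^3\big).$$
We obtain percolations $X\preceq Y$ on $T$ with
$$R_X(t)\le Ct^{-2}(\log t)^{15},\qquad R_Y(t)\ge c/t. \tag{9}$$
In particular, this proves Theorem 2(b).

## 4. A suitable forest

**Lemma 10.** *Let $(G,o)$ be nonamenable. There are constants $D,h>0$ and a unimodular forest $\Phi\subseteq G$ such that:*

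1. *$\mathbf P(o\in\Phi)>0$;*
2. *every tree of $\Phi$ has degrees at most $D$ and $\iota\ge h$;*
3. *every component of $G-V(\Phi)$ is infinite.*

*Proof.* **Step 1: properties 1 and 2.** Keep the edges whose endpoints both have degree at most $D_0$. For large $D_0$, this percolation has expected degree greater than $\alpha$. By (F), it has a unimodular subgraph $H$ that is nonempty with positive probability and whose components have $\iota>0$. By Cheeger's inequality, these components have spectral radius less than 1. Conditioned on $o\in H$, the component of $o$ is unimodular, so (F) supplies a forest in it.

The conditional law of this forest does not depend on the root. To see this, add i.i.d. labels to remove automorphisms, and let $\kappa_x$ be the conditional law of the forest given the labelled component rooted at $x$. The Mass-Transport Principles with and without the forest give two disintegrations, by $\kappa_x$ and by $\kappa_y$, of the same measure on networks with two roots $x,y$. Hence $\kappa_x=\kappa_y$ almost surely.

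We may therefore sample the forest independently in every component of $H$. Keeping the trees with $\iota\ge h_0$, for a small $h_0>0$, gives a unimodular forest $\Phi_0$ with properties 1 and 2.

If $\Phi_0$ is empty, let $\Phi$ be empty. From now on, condition on $\Phi_0\ne\varnothing$.

**Step 2: regions.** Put $\varepsilon=h_0/(12D_0^2)$. Partition $\Phi_0$ into cells by Lemma 8, with $N$ large. Let each vertex outside $\Phi_0$ choose uniformly an edge to a neighbour closer to $\Phi_0$. Following these edges assigns each vertex to a cell.

This partitions $G$ into *regions*. Each region has a spanning tree, made of its cell and the chosen edges. The regions are finite, by the mass transport in which each vertex sends unit mass to the end of its path.

Let $Q$ be the forest on the regions whose edges come from $\Phi_0$. Its degrees lie between $h_0N$ and $D_0^2N$. Let $a_0$ be the region of $o$, and let $\mathbf P^*$ be the law biased by $1/|a_0|$. Under $\mathbf P^*$, the Mass-Transport Principle holds for transports between regions.

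**Step 3: a reserved set.** Let $W_1$ be the union of the infinite clusters of Bernoulli($\varepsilon$) site percolation on $Q$. Compare with a Galton–Watson tree with offspring law $\operatorname{Bin}(\lceil h_0N\rceil-1,\varepsilon)$. For large $N$, every tree of $Q$ meets $W_1$ almost surely, and
$$\mathbf P^*(a_0\text{ has no neighbour in }W_1)\le(1-\varepsilon/2)^{h_0N}\le\varepsilon.$$

Let each region at $Q$-distance at least 2 from $W_1$ point at a uniformly chosen neighbour closer to $W_1$. Let $W$ consist of $W_1$ and all regions that are pointed at. Every component of $W$ in $Q$ is infinite, and every region lies in $W$ or is adjacent to it. By mass transport, $\mathbf P^*(a_0\in W)\le2\varepsilon$.

**Step 4: pruning.** Choose $\Lambda$ with $\mathbf P^*(|a_0|>\Lambda)\le\varepsilon$. Delete the regions in $W$ and those with more than $\Lambda$ vertices. By mass transport, the $\mathbf P^*$-expected number of remaining edges of $Q$ at $a_0$ is at least
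$$h_0N-2\cdot3\varepsilon D_0^2N=h_0N/2,$$
which exceeds 4 for large $N$.

Now, in successive rounds, delete every region that has at most two remaining neighbours. Let a region deleted in this way send unit mass to each of those neighbours. If almost surely all regions were eventually deleted, every edge counted above would carry mass in at least one direction. The expected degree above would then be at most 4. So with positive probability some region survives, and hence $a_0$ survives with positive probability [AL, Lemma 2.3]. Every survivor has at least three surviving neighbours.

Let $\Phi$ consist of the spanning trees of the surviving regions and the edges of $Q$ between them. It is a unimodular forest with degrees at most $D_0+\Lambda$, and it has property 1. Property 3 holds because all of $W$ was deleted.

**Step 5: expansion.** Let a finite set $S\subseteq V(\Phi)$ meet $n$ regions, so that $|S|\le\Lambda n$. Since $Q$ is a forest, at least $n$ edges of $\Phi$ leave the union of these regions. Such an edge belongs to the boundary $\partial S$ in $\Phi$ unless it starts in a region only partly contained in $S$. Each partly contained region has an edge of $\partial S$ in its spanning tree. Hence $n\le(1+D_0^2N)|\partial S|$, which gives property 2. ∎

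## 5. Proofs of Theorems 1 and 2(a)

Let $G$ be nonamenable. Take $\Phi$ from Lemma 10 and put $\rho=\mathbf P(o\in\Phi)>0$. Run the construction of Section 3, including the coupling, independently on each tree of $\Phi$. Conditioned on $o\in\Phi$, the tree of $o$ is unimodular. Write $R_X$ and $R_Y$ for the corresponding conditional return probabilities.

For $\theta\ge0$, extend $X$ and $Y$ to environments $X^\theta\preceq Y^\theta$ on $G$. Give conductance $\theta$ to edges with both endpoints outside $V(\Phi)$, and conductance 0 to all other edges not in $\Phi$. Then
$$R_{X^\theta}(t)=\rho R_X(t)+r(\theta t),\qquad R_{Y^\theta}(t)=\rho R_Y(t)+r(\theta t). \tag{10}$$
Here $r(s)=\mathbf E[p_s(o,o);\,o\notin\Phi]$ for the unit-rate walk on $G-V(\Phi)$. All components of that graph are infinite, so its Laplacian has trivial kernel in $\ell^2$. Thus $r(s)\downarrow0$ as $s\to\infty$.

**Proof of Theorem 1.** Statement 1 implies 2 by [AL, Proposition 8.6]. The implications $2\Rightarrow3$ and $4\Rightarrow5$ follow from [AL, Theorem 5.1], and $2\Rightarrow4$ and $3\Rightarrow5$ are trivial. If $G$ is nonamenable, use the percolations of (9), with $t$ large and $\theta=0$. By (10), $R_{Y^0}(t)>R_{X^0}(t)$, so 5 fails. ∎

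**Proof of Theorem 2(a).** Use (9) and (10), choosing first $t$ and then $\theta$ large. This gives $R_{Y^\theta}(t)>K\,R_{X^\theta}(t)$.

Now replace every zero conductance by $\eta>0$, where $\eta<\min(1,\theta)$. This preserves the order. The original walks do not explode [AL, Corollary 4.4], so they visit finitely many vertices by time $t$. The probability that an added rate-$\eta$ clock affects them by that time therefore tends to 0 with $\eta$. Hence the strict inequality persists for small $\eta$, and the conductances lie in $\{\eta,1,\theta\}$. ∎

## 6. Proof of Theorem 3

### 6.1 The case $\beta<1$

We use monotonicity of the resolvent, as in [L1, §4]. With the supremum taken over finitely supported $f$,
$$\int_0^\infty e^{-\tau/t}p^w_\tau(o,o)\,d\tau=\sup_f\big\{2f(o)-\mathcal E_w(f)-\|f\|^2/t\big\}.$$
The right side is decreasing in $w$. Since $R_{w_2}$ is decreasing in time, $w_1\preceq w_2$ implies
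$$(1-e^{-1})\,t\,R_{w_2}(t)\le\int_0^\infty e^{-\tau/t}R_{w_1}(\tau)\,d\tau.$$
If $R_{w_1}(\tau)=O(\tau^{-\beta})$ with $\beta<1$, the integral is $O(t^{1-\beta})$, as required.

### 6.2 A family of examples

From now on, constants may depend on $G$, the law of $\Phi$, and $\beta$. For a large integer $k$, apply Proposition 9 on $\Phi$ with $N=k^3$ and $M\ge L$. Put $t_k=Nk=k^4$.

For any $\lambda_1,\lambda_2>0$,
$$R_X(\tau)\le\sigma_X(\lambda_1)+e^{-\tau\lambda_1}\sigma_X(\lambda_2)+e^{-\tau\lambda_2}.$$
Take $\lambda_1$ from (3) with $J=\lceil(\tau/N)^{1/3}\rceil$, and take $\lambda_2$ from (4). This gives
$$R_X(\tau)\le\frac CN e^{-c(\tau/N)^{1/3}}+\frac{Ck}{N^2}+e^{-\tau M/(DNL)}.$$
Choose $M$ and $\theta$ so large that, for $\tau\ge1/N$, both the last term and $r(\theta\tau)$ are at most $N^{-2}$.

Add $1/t_k$ to every conductance of $X^\theta$ and $Y^\theta$. Call the resulting bounded positive environments $v_1^k\preceq v_2^k$.

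Since $G$ is transitive and nonamenable, its unit-rate Laplacian is at least $\gamma I$ for some $\gamma>0$. Hence $\Delta_{v_1^k}\ge\Delta_{X^\theta}+(\gamma/t_k)I$. By (T), (10) and the identity $k/N^2=1/(kt_k)$,
$$R_{v_1^k}(\tau)\le\frac CNe^{-c(\tau/N)^{1/3}}+\frac C{kt_k}e^{-\gamma\tau/t_k}\qquad(\tau\ge1/N). \tag{11}$$
With probability $e^{-\deg(o)}$, the walk uses none of the added clocks by time $t_k$. So (2) gives
$$R_{v_2^k}(t_k)\ge c/t_k. \tag{12}$$

Define
$$I_\beta(w)=\int_0^\infty\tau^{\beta-1}R_w(\tau)\,d\tau\quad(\beta>1),\qquad I_1(w)=\sup_{\tau>0}\tau R_w(\tau).$$

**Claim.** *For each $\beta\ge1$, there are bounded positive environments $v_1\preceq v_2$ with $I_\beta(v_1)<\infty$ and $I_\beta(v_2)/I_\beta(v_1)$ arbitrarily large.*

*Proof.* For $\beta>1$, (11) and (12) give
$$I_\beta(v_1^k)\le Ct_k^{\beta-1}\,(k^{1-\beta}+k^{-1}),\qquad I_\beta(v_2^k)\ge c\,t_k^{\beta-1}.$$
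Let $k\to\infty$.

For $\beta=1$, put $\psi(x)=xe^{-cx^{1/3}}$. By (11), together with $R\le1$ for $\tau<1/N$,
$$\tau R_{v_1^k}(\tau)\le C\psi(k\tau/t_k)+C/k\qquad(\tau>0).$$
Let $k$ range over $n$ distinct large powers of 2, and put $Z=\sum_kt_k$. Choose $k$ with probability $t_k/Z$, and let $v_i=t_kv_i^k$. Then
$$\tau R_{v_1}(\tau)\le\frac CZ\sum_k\big(\psi(k\tau)+1/k\big)\le\frac{C'}Z,$$
uniformly in $n$ and $\tau$, because $\psi(x)\le C\min(x,1/x)$. On the other hand, (12) gives $R_{v_2}(1)\ge cn/Z$. Let $n\to\infty$. ∎

### 6.3 Conclusion

Choose pairs $v_{1,n}\preceq v_{2,n}$ from the claim with $I_\beta(v_{2,n})\ge4^nI_\beta(v_{1,n})$. Multiplying both environments by the same constant does not change this ratio, so we may assume that their values lie in $(0,1]$. Then $R_{v_{1,n}}(\tau)\ge e^{-\tau\deg(o)}$, so $I_\beta(v_{1,n})$ is bounded away from 0.

Choose $n$ with probability proportional to $2^{-n}/I_\beta(v_{1,n})$. The resulting mixtures $v_1\preceq v_2$ satisfy
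$$I_\beta(v_1)<\infty=I_\beta(v_2).$$
For $\beta=1$, this is the required counterexample.

For $\beta>1$, let $w_i=\xi v_i$, where $\xi$ is independent with density $\beta x^{\beta-1}$ on $(0,1)$. Then
$$t^\beta R_{w_i}(t)=\beta\int_0^t\tau^{\beta-1}R_{v_i}(\tau)\,d\tau.$$
This is bounded for $i=1$ and tends to infinity for $i=2$. ∎

**Remark.** The examples in Theorem 3 are mixtures, and we do not claim that they are ergodic. On a Cayley graph, the examples in Theorems 1 and 2(a) can be made ergodic. Take an ergodic component of the law of $\Phi$ on which $\Phi\neq\varnothing$. Everything else is a factor of $\Phi$ and independent i.i.d. labels.

## 7. Finite graphs and Bernoulli domination

**Proof of Theorem 4.** Let $H$ be the torus $(\mathbb Z/n\mathbb Z)^3$ with $n\ge4$. Fix a vertex $v$ with neighbours $v_1,\dots,v_6$. No two of these neighbours are adjacent.

To form $H'$, start with the complete graph on $V(H)$ and add $n^3$ disjoint copies of $K_{6,k}$. In each copy, call the six vertices on one side $b_1,\dots,b_6$. Join $b_i$ to the five vertices of the complete graph that are $H$-neighbours of $v_i$ other than $v$.

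We can embed $H$ in $H'$ by sending $v$ to any of the $k$ remaining vertices of a copy, sending each $v_i$ to $b_i$ in that copy, and fixing all other vertices. The complete graph also contains $H$. So every vertex of $H'$ lies in a copy of $H$. Since $H$ is transitive, $H'$ dominates $H$.

Each copy of $K_{6,k}$ has 30 boundary edges, and $H'$ has $n^3(k+7)$ vertices. Lemma 7 gives
$$R_{H'}(k)\ge e^{-30}/(k+7).$$
As $n\to\infty$, $R_H(k)$ tends to the return probability on $\mathbb Z^3$, which is $O(k^{-3/2})$. Choose first $k$ and then $n$ large. ∎

**Proof of Theorem 5.** We may assume that $K$ is a positive integer. By nonamenability, there is $r$ such that the $r$-neighbourhood of every finite vertex set $A$ has at least $4K|A|$ vertices. Hall's theorem gives pairwise disjoint sets $\phi(x)\subseteq B(x,r)$, each of size $4K$.

Let $U$ be i.i.d. Bernoulli($q$), and put $Y(x)=\max_{B(x,r)}U$. The process $x\mapsto\max_{\phi(x)}U$ is i.i.d. and lies below $Y$. Hence, for small $q$,
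$$p(Y)\ge1-(1-q)^{4K}\ge3Kq.$$

Suppose that $Y$ has an invariant coupling with an i.i.d. Bernoulli($2q$) process $Z\le Y$. Sampling $U$ from its conditional law given $Y$ produces an invariant triple $(Z,Y,U)$. Call $x$ *isolated* if it is the only vertex of $B(x,2r)$ at which $Z=1$.

Let each isolated $x$ send unit mass to every $y\in B(x,r)$ with $U(y)=1$. It sends at least 1. A vertex $y$ receives at most $U(y)$. The Mass-Transport Principle gives
$$2q(1-2q)^{|B(o,2r)|}\le q,$$
which is false for small $q$. By independent thinning, no density above $2q$ is invariantly dominated either. Thus $p_{\rm inv}(Y)\le2q$. ∎
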